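\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\G{\mathbf{\Gamma}}
\newcommand\res{{\upharpoonright}}
\newcommand\ran{\operatorname{ran}}

\title{Weak Covering for Derived Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a weak covering lemma for the derived model in $ZFC$. If $\kappa$ is an inaccessible limit of Woodin cardinals, then the sets of reals of the new derived model at $\kappa$ are closed under countable joins, so its $\Theta$ has cofinality at least $\kappa$. The existing proof of this assumes mouse capturing, while ours uses no fine structure. If pairs of stationary subsets of $\kappa$ reflect simultaneously at inaccessibles, we also show that the derived model satisfies $AD_\R$ exactly when $\Theta<\kappa^+$.
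\end{abstract}

\section{Introduction}

This paper shows that a derived model in which $AD_\R$ fails must be close to $V$, with no smallness or mouse capturing assumption on the model.

Let $\kappa$ be a limit of Woodin cardinals. The new derived model $D(V,\kappa)$ is the largest model of $AD^+ + V=L(P(\R))$ in the symmetric collapse of $V$ up to $\kappa$. Its $\Theta$ is at most $\kappa^+$. Levinson and Trang \cite{LT} studied Wilson's conjecture that $PFA$ forces $\Theta_0$ of this model below $\kappa^+$ and below $\Theta$. The sequel \cite{LTW} strengthens the conjecture to say that $PFA$ gives both $\Theta<\kappa^+$ and $AD_\R$.

Behind these conjectures is an analogy, due to Wilson \cite{Wslides}, in which $D(V,\kappa)$ plays the part of $L$ and $AD_\R$ the part of $0^\#$. Kunen showed that $L$ computes the successor of a weakly compact cardinal unless $0^\#$ exists. The counterpart is the following.

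\begin{theorem}[Wilson \cite{Wthesis}]\label{wc}
If $\kappa$ is a weakly compact limit of Woodin cardinals and $AD_\R$ fails in $D(V,\kappa)$, then $\Theta^{D(V,\kappa)}=\kappa^+$.
\end{theorem}

Jensen's covering lemma is deeper. It gives $cof((\kappa^+)^L)\geq\kappa$ for every regular $\kappa\geq\omega_2$ unless $0^\#$ exists, and its proof rests on the fine structure of $L$. A general model of $AD^+$ is not known to have a fine structure. The best counterpart proved so far assumes one.

\begin{theorem}[Levinson, Trang, Wilson \cite{LTW}]\label{ltw}
Let $\kappa$ be a regular limit of Woodin cardinals. Suppose $D(V,\kappa)$ has a hod pair $(P,\Sigma)$ for which it satisfies $V=L(Lp^\Sigma(\R))$ and super-small mouse capturing on a cone. Then $cof(\Theta^{D(V,\kappa)})\geq\kappa$.
\end{theorem}

A result of this kind for inaccessible $\kappa$ was announced in the talk \cite{Wslides}. We know of no written proof, and the authors of \cite{LTW} say that they do not see how to avoid mouse capturing. Our main theorem removes all assumptions on the derived model.

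\begin{theorem}\label{main}
Let $\kappa$ be an inaccessible limit of Woodin cardinals and let $G$ be $Col(\omega,<\kappa)$-generic. If $\langle A_n:n<\omega\rangle\in V[G]$ is a sequence of sets of reals in $D(V,\kappa)$, then $\bigoplus_n A_n\in D(V,\kappa)$. Consequently $cof^V(\Theta^{D(V,\kappa)})\geq\kappa$.
\end{theorem}

The bound is sharp, since the cofinality is $\kappa$ when $AD_\R$ holds. The same method weakens the hypothesis of Theorem \ref{wc} to stationary reflection.

\begin{theorem}\label{refl}
Let $\kappa$ be an inaccessible limit of Woodin cardinals such that any two stationary subsets of $\kappa$ reflect simultaneously at an inaccessible cardinal. Then $D(V,\kappa)\models AD_\R$ if and only if $\Theta^{D(V,\kappa)}<\kappa^+$.
\end{theorem}

As in \cite{Wslides} and \cite{LTW}, we take a hull cofinal in $\Theta$ and show that it is full. In \cite{LTW}, a failure of fullness gives a least missing mouse, which is then lifted by an ultrapower. We show instead that a missing set is \emph{determined}: it lies in the derived model at a smaller limit of Woodin cardinals (Theorem \ref{smaller}). Wadge's lemma in that model then takes the place of the comparison of mice.

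Our method does not reach singular $\kappa$. We state that case as a conjecture at the end.

\section{Background}

\subsection{The Derived Model}

Fix a limit of Woodin cardinals $\kappa$ and a $Col(\omega,<\kappa)$-generic $G$. For a limit ordinal $\lambda\leq\kappa$, put $\R^*_\lambda=\bigcup_{\alpha<\lambda}\R^{V[G\res\alpha]}$, and let $V(\R^*_\lambda)$ be the class of sets hereditarily definable in $V[G\res\lambda]$ from parameters in $V\cup\R^*_\lambda\cup\{\R^*_\lambda\}$. Let $Hom^*_\lambda$ consist of the sets $p[T]\cap\R^*_\lambda$, where $T$ is $<\lambda$-absolutely complemented in some $V[G\res\alpha]$ with $\alpha<\lambda$.

\begin{theorem}[Woodin; see \cite{Steel,ST}]\label{dmt}
Let $\lambda\leq\kappa$ be a limit of Woodin cardinals. Let $\mathcal A$ be the set of $A\subseteq\R^*_\lambda$ in $V(\R^*_\lambda)$ such that $L(A,\R^*_\lambda)\models AD^+$, and let $D(V,\lambda)=L(\mathcal A,\R^*_\lambda)$. Then $D(V,\lambda)\models AD^+$, and its sets of reals are those in $\mathcal A$. A set of reals is in $Hom^*_\lambda$ iff it is Suslin-co-Suslin in $V(\R^*_\lambda)$, iff it is Suslin-co-Suslin in $D(V,\lambda)$.
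\end{theorem}

We write $D$, $\R^*$ and $\Theta$ for $D(V,\kappa)$, $\R^*_\kappa$ and $\Theta^D$. These do not change if $V$ is replaced by $V[G\res\alpha]$ for some $\alpha<\kappa$. Every set of ordinals in $V(\R^*)$ lies in some such $V[G\res\alpha]$.

Call a name \emph{invariant} if finite changes to the generic do not alter its value. We use the same word for the value. For example, $\R^*_\lambda$ is invariant, as is anything definable in $D$ from $\R^*_\lambda$ and elements of $V\cap D$. By homogeneity, a statement about invariant objects and elements of $V[G\res\alpha]$ is decided over $V[G\res\alpha]$ by the trivial condition.

If $\kappa$ is inaccessible, the $\kappa$-c.c.\ gives that $\R^*=\R^{V[G]}$ and that $V(\R^*)$ is closed under countable sequences in $V[G]$. We also use that $AD^+$ is downward absolute to transitive models of enough of $ZF$ which have the same reals.

\subsection{The Suslin Sets When $AD_\R$ Fails}

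In this subsection we assume that $AD_\R$ fails in $D$, and we work in $D$. Let $\G$ be the class of Suslin sets. The following facts are standard; see \cite[\S3]{Jackson}, \cite[Chapter 3]{Wthesis} and \cite{Wenv}.

The class $\G$ is inductive-like. It is not self-dual and contains all projective sets. It is closed under continuous preimages, countable unions and intersections, and both real quantifiers. It has the scale property, and hence the uniformization property. Fix a $\G$-complete set $U$ and a tree $T$ on $\omega\times\delta$ with $U=p[T]$. The complement of $U$ is not Suslin.

Fix a lightface version of $\G$, and let $C(x)$ be its largest countable set of reals relative to $x$. The relation $b\in C(x)$ is in $\G$. By a theorem of Martin, if the envelope of $\G$ were not all of $P(\R)$, then the complement of $U$ would be Suslin. So every set of reals is in the envelope. We need only two consequences of this.
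\begin{enumerate}
\item[(E1)] Every set of reals is ordinal definable from $T$ and a real.
\item[(E2)] For each $A\subseteq\R\times\omega$ there is a real $z$ such that $\{n:(y,n)\in A\}\in C(z,y)$ for all $y$.
\end{enumerate}

\begin{lemma}\label{E}
There is a relation $E\in\G$ with countable sections such that $E(w,b)$ holds whenever the real $b$ is ordinal definable from $T$ and the real $w$.
\end{lemma}
\begin{proof}
For each $w$, only countably many reals are ordinal definable from $T$ and $w$. Let $A$ be the set of $((w,x),n)$ such that $x\in WO$ and $n$ belongs to the $|x|$-th such real. Take $z$ as in (E2), and let
\[
E(w,b)\iff \exists x\in WO\ \forall x'\in WO\ \big(|x'|=|x|\implies b\in C(z,w,x')\big).
\]
Then $E\in\G$ and $E$ holds of the required pairs. Each section of $E$ is a wellordered union of countable sets of reals, so it is countable by $AD$.
\end{proof}

\subsection{The Stationary Tower}

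Let $\Q_{<\gamma}$ be the countable stationary tower. If $\gamma$ is Woodin and $H\subseteq\Q_{<\gamma}$ is generic, then $Ult(V,H)$ is wellfounded, it has the same reals as $V[H]$, and its $\omega_1$ is $\gamma$. The next two lemmas are due to Woodin.

\begin{lemma}[Tree production; see \cite{Steel}]\label{tpl}
Let $\gamma$ be Woodin, $\varphi$ a formula and $a$ a set. Assume:
\begin{enumerate}
\item if $h$ and $h'$ are successive generics for posets of size at most $\gamma$, then $V[h]$ and $V[h][h']$ agree on $\varphi(x,a)$ for all reals $x\in V[h]$;
\item if $H\subseteq\Q_{<\gamma}$ is generic and $j:V\to M$ is its ultrapower, then for all reals $x\in M$, $M\models\varphi(x,j(a))$ iff $V[H]\models\varphi(x,a)$.
\end{enumerate}
Then there are two trees in $V$ which project to $\{x:\varphi(x,a)\}$ and to its complement in every extension by a poset of size less than $\gamma$.
\end{lemma}

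\begin{lemma}\label{tower}
Suppose $\lambda$ is a limit of Woodin cardinals and there is a Woodin cardinal above $\lambda$. In some generic extension there are an elementary $j:V\to M$, with $M$ transitive, and a $V$-generic $g\subseteq Col(\omega,<\lambda)$ such that $\R^M=\bigcup_{\alpha<\lambda}\R^{V[g\res\alpha]}$.
\end{lemma}
\begin{proof}
We recall the argument, using \cite[\S2.7 and \S3.1]{Larson}. For Woodin $\gamma$, let $a_\gamma$ be the set of countable $Y\prec V_{\gamma+1}$ which capture every predense subset of $\Q_{<\gamma}$ that they contain. In a taller tower, $a_\gamma$ forces that the generic restricts to a generic for $\Q_{<\gamma}$. Suppose $Y\prec V_\theta$ is countable and $\eta<\gamma$ are in $Y$. By adjoining elements of $V_\gamma$, we can enlarge $Y$ to a countable $Y'\prec V_\theta$ with $Y'\cap V_\eta=Y\cap V_\eta$ and $Y'\cap V_{\gamma+1}\in a_\gamma$.

Do this along an increasing $\omega$-sequence of Woodin cardinals cofinal in $Y\cap\lambda$, each time fixing everything up to the previous one. If $\lambda$ is singular, start above $cof(\lambda)$. Then $\sup(Y\cap\lambda)$ never changes. So the set $a$ of countable $Y\prec V_\lambda$ with $Y\cap V_{\gamma+1}\in a_\gamma$ for cofinally many $\gamma\in Y\cap\lambda$ is stationary.

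Let $H$ be generic for the tower at a Woodin cardinal above $\lambda$, with $a\in H$. Then $H\cap\Q_{<\gamma}$ is generic for cofinally many Woodin $\gamma<\lambda$. Let $M$ be the direct limit of the corresponding ultrapowers. It embeds into $Ult(V,H)$, so it is wellfounded. Its reals are the union of the sets $\R^{V[H\cap\Q_{<\gamma}]}$. By the usual criterion, this union is the set of reals of a symmetric collapse of $V$ up to $\lambda$.
\end{proof}

\section{Result in Smaller Derived Models}

Throughout, $\sigma$ is a set of reals closed under recursive coding. So we may regard subsets of $\sigma^{<\omega}\times\sigma$ as subsets of $\sigma$. An \emph{enumeration} of $\sigma$ is a surjection $w:\omega\to\sigma$, regarded as a real. For $B\subseteq\sigma$ we put $B^w=\{n:w(n)\in B\}$. For $R\subseteq\sigma^{<\omega}\times\sigma$ we put $R_p=\{x:(p,x)\in R\}$.

\begin{definition}
A tree $S$ on $\omega^3\times On$ is \emph{functional} if for all reals $w,a$ there is at most one $b$ with $(w,a,b)\in p[S]$. For $A,B\subseteq\sigma$, a functional tree $S$ \emph{computes $B$ from $(\sigma,A)$} if $Col(\omega,\sigma)$ forces that its generic enumeration $w$ satisfies $(w,A^w,B^w)\in p[S]$. If $A=\emptyset$, we say that $S$ computes $B$ from $\sigma$.
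\end{definition}

\begin{remark}\label{abs}
By the absoluteness of wellfoundedness, both notions are absolute between transitive models of enough of $ZF$ containing the objects involved. A functional $S$ computes at most one set $B$ from $(\sigma,A)$. This set is in $L(S,\sigma,A)$, since $x\in B$ iff for some $p$ and $n$ with $p(n)=x$,
\[
p\Vdash\exists b\,\big((w,A^w,b)\in p[S]\wedge n\in b\big).
\]
If $j$ is an elementary embedding and $S$ computes $B$ from $(\sigma,A)$, then so does $j(S)$. This is because $j(S)$ is functional and $j$ maps branches of $S$ to branches of $j(S)$.
\end{remark}

The next lemma adapts the reflection argument in Woodin's proof of the derived model theorem. There a set is pinned down as the least witness to a formula in $L(\R)$. Here a functional tree pins it down.

\begin{lemma}\label{hom}
Let $\lambda<\kappa$ be a limit of Woodin cardinals. If a functional tree $S\in V$ computes $B$ from $\R^*_\lambda$, then $B\in Hom^*_\lambda$.
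\end{lemma}
\begin{proof}
Write $B(\sigma)$ for the set which $S$ computes from $\sigma$, if there is one. Call a generic \emph{small} if its poset has size less than $\lambda$. By homogeneity, $B(\sigma)$ exists whenever $\sigma$ is the set of reals of a symmetric collapse of $V$ up to $\lambda$. This includes the symmetric collapses of $V[h]$ for small $h$.

\begin{claim}\label{restr}
For small $h$, the set $B_h=B(\R^{V[h]})$ exists. If $\sigma$ is the set of reals of a symmetric collapse of $V[h]$ up to $\lambda$, then $B_h=B(\sigma)\cap V[h]$.
\end{claim}
\begin{proof}
Apply Lemma \ref{tower} in $V[h]$ to get $j:V[h]\to M$, and let $\sigma=\R^M$. Then $B(\sigma)$ exists. By Remark \ref{abs}, $j(S)$ computes $B(\sigma)$ from $\sigma$, and so $B(\sigma)\in M$. Thus $M$ satisfies that $j(S)$ computes a set from $\R$. By elementarity, $B_h$ exists and $j(B_h)=B(\sigma)$. Since $j$ fixes the reals of $V[h]$, we get $B_h=B(\sigma)\cap V[h]$. By homogeneity, this equation holds for every symmetric collapse of $V[h]$.
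\end{proof}

Let $\varphi(x,S)$ say that $x$ belongs to the set which $S$ computes from $\R$. We check the hypotheses of Lemma \ref{tpl} at a Woodin $\gamma<\lambda$. A symmetric collapse of $V[h][h']$ is also one of $V[h]$. So Claim \ref{restr} gives $B_h=B_{h*h'}\cap V[h]$, which is (1). For (2), note that $H$ is small, so $B_H$ exists. As $M$ and $V[H]$ have the same reals, Remark \ref{abs} shows that $B_H$ is the set which $j(S)$ computes from $\R$ in $M$.

Combining the trees obtained for the various $\gamma$, we get a $<\lambda$-absolutely complemented tree in $V$ which projects to $B_h$ in each small extension $V[h]$. By Claim \ref{restr}, $B=\bigcup_{\alpha<\lambda}B_{G\res\alpha}$. So $B\in Hom^*_\lambda$.
\end{proof}

For the rest of the section we assume that $AD_\R$ fails in $D$. We use $\G$, $T$ and $E$ from Section 2.2.

\begin{definition}
In $D$, a subset $B$ of a countable $\sigma$ is \emph{certified} if $E(u,B^u)$ holds for every enumeration $u$ of $\sigma$.
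\end{definition}

Being certified is a $\G$ property of $(w,B^w)$, and each $\sigma$ has only countably many certified subsets. If $B$ is ordinal definable in $D$ from $T$, $\sigma$ and a member of $\sigma$, then $B$ is certified.

Uniformization chooses a certified set for each enumeration of $\sigma$. The next lemma removes the dependence on the enumeration.

\begin{lemma}\label{select}
Work in $D$. Let $Q(\sigma,A,B)$ be a property of countable $\sigma$ and $A,B\subseteq\sigma$ which implies that $B$ is certified. Suppose the set of $(w,A^w,B^w)$ such that $w$ enumerates $\sigma$ and $Q(\sigma,A,B)$ holds is in $\G$. Then there is a functional tree $S$ such that for all countable $\sigma$ and all $A\subseteq\sigma$:
\begin{enumerate}
\item $S$ computes a set from $(\sigma,A)$ iff $Q(\sigma,A,B)$ holds for some $B$;
\item if $S$ computes $R$ from $(\sigma,A)$, then $Q(\sigma,A,R_p)$ holds for some $p\in\sigma^{<\omega}$.
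\end{enumerate}
\end{lemma}
\begin{proof}
Uniformize the given set in its last coordinate by a function $F$ with graph in $\G$. Suppose $Q(\sigma,A,B)$ holds for some $B$. For an enumeration $u$ of $\sigma$, let $B_u$ be the subset of $\sigma$ coded by $F(u,A^u)$ relative to $u$. Define
\[
R(\sigma,A)=\{(p,x): x\in B_u\text{ for comeager many }u\in\sigma^\omega\text{ extending }p\}.
\]
There are only countably many possible values of $B_u$, and all sets have the Baire property. So for some $p$, the value $B_u$ is constant on a comeager set of $u$ extending $p$. This constant value is $R(\sigma,A)_p$.

Let $P$ be the set of triples $(w,A^w,R(\sigma,A)^w)$, where $w$ enumerates $\sigma$ and $R(\sigma,A)$ is defined. The domain of $F$ is in $\G$, and on it both $x\in B_u$ and $x\notin B_u$ are $\G$ conditions. Also $\G$ is closed under ``for comeager many $u$'' and ``for nonmeager many $u$,'' as these can be written with real quantifiers. So $P\in\G$. Take a tree $S$ with $p[S]=P$. It is functional.

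By $AD$, every condition in $Col(\omega,\sigma)$ extends to an enumeration which is generic over any given model $L(S,\sigma,A,R)$ with $R\subseteq\sigma$. Hence $S$ computes $R$ from $(\sigma,A)$ iff $R(\sigma,A)$ is defined and equal to $R$.
\end{proof}

\begin{theorem}\label{smaller}
Suppose $\kappa$ is a limit of Woodin cardinals and $AD_\R$ fails in $D(V,\kappa)$. Then for all sufficiently large limits of Woodin cardinals $\lambda<\kappa$:
\begin{enumerate}
\item $L(B,\R^*_\lambda)\models AD^+$ for every certified $B\subseteq\R^*_\lambda$;
\item if $B\subseteq\R^*_\lambda$ is ordinal definable in $D(V,\kappa)$ from $T$, $\R^*_\lambda$ and a member of $\R^*_\lambda$, then $B\in D(V,\lambda)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Q(\sigma,A,B)$ say that $B$ is certified and $L(B,\sigma)\not\models AD^+$. Every real of $D$ has a sharp, so the second clause is a projective property of $(w,B^w)$. Let $S$ be given by Lemma \ref{select}. Choose $\alpha<\kappa$ with $S,T\in V[G\res\alpha]$, and replace $V$ by $V[G\res\alpha]$.

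Let $\lambda>\alpha$ be a limit of Woodin cardinals below $\kappa$, and let $\sigma=\R^*_\lambda$. This set is countable in $D$. If (1) fails, then $S$ computes a set $R$ from $\sigma$, and $L(R_p,\sigma)\not\models AD^+$ for some $p\in\sigma^{<\omega}$. By Lemma \ref{hom}, $R\in Hom^*_\lambda$. Then $R_p\in D(V,\lambda)$, which contradicts Theorem \ref{dmt}.

A set $B$ as in (2) is certified, and it belongs to $V(\sigma)$ by homogeneity. So (2) follows from (1) and Theorem \ref{dmt}.
\end{proof}

\section{Results on Covering}

From now on $\kappa$ is inaccessible. If $D\models AD_\R$, then Theorem \ref{main} is easy. Each $A_n$ is Suslin-co-Suslin, and a sequence of witnessing trees belongs to $V(\R^*)$. So the join is in $Hom^*_\kappa$. In this case also $\Theta<\kappa^+$, by \cite[Theorem 4.12]{LT}.

So we assume that $AD_\R$ fails in $D$. After replacing $V$ by some $V[G\res\alpha]$, we may assume that $T\in V$ and that Theorem \ref{smaller} holds for every limit of Woodin cardinals $\lambda<\kappa$. Fix a large $\theta$ such that $V_\theta$ is a $\Sigma_m$-elementary submodel of $V$, for a large $m$.

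\begin{definition}
A \emph{hull} is an $X\prec V_\theta$ such that $|X|<\kappa$, $\kappa,T\in X$, and $X\cap V_\kappa=V_\lambda$ for some $\lambda$. It is \emph{closed} if $X^\omega\subseteq X$.
\end{definition}

Given a hull, we write $N$ for its transitive collapse and $\sigma$ for $\R^*_\lambda$. The cardinal $\lambda$ is a limit of Woodin cardinals and is inaccessible in $N$. So the uncollapse extends to an elementary
\[
\pi:N[G\res\lambda]\to V_\theta[G].
\]
The reals of $N[G\res\lambda]$ are $\sigma$, and $\pi^{-1}(A)=A\cap\sigma$ for each set of reals $A\in\ran(\pi)$. Call $B\subseteq\sigma$ \emph{old} if $B=A\cap\sigma$ for some set of reals $A\in D\cap\ran(\pi)$. The old sets are closed under preimages by continuous functions coded in $\sigma$.

Since $\kappa$ is inaccessible, any element of $V_\theta$ belongs to a closed hull. If $X$ is closed, then $\lambda$ has uncountable cofinality in $V$.

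\begin{lemma}\label{up}
Let $X$ be a hull and let $A\in V(\R^*)\cap\ran(\pi)$ be a set of reals. If $L(A\cap\sigma,\sigma)\models AD^+$, then $A\in D$.
\end{lemma}
\begin{proof}
By downward absoluteness, $L_{On\cap N}(A\cap\sigma,\sigma)\models AD^+$. Applying $\pi$, we get $L_\theta(A,\R^*)\models AD^+$. By the choice of $\theta$, $L(A,\R^*)\models AD^+$. Now use Theorem \ref{dmt}.
\end{proof}

The next lemma is a version of the Martin--Woodin construction of a semiscale on the complement of $U$, as used in \cite{Wthesis} and \cite[\S3]{LTW}. We give a direct proof with norms in place of measures.

\begin{lemma}\label{notfull}
For every closed hull $X$, there is a set $B\subseteq\sigma$ which is ordinal definable in $D$ from $T$ and $\sigma$ and is not old.
\end{lemma}
\begin{proof}
Suppose not. We show that $\R^*\setminus U$ is Suslin.

For $x\notin U$ and $t\in\delta^{<\omega}$, let $\rho(x,t)$ be the rank of $t$ in the wellfounded tree $T_x$ if $t\in T_x$, and $0$ otherwise. Define a prewellorder $\preceq_t$ on $(\sigma\setminus U)\times(|t|+1)$ by
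\[
(x,i)\preceq_t(y,k)\iff\rho(x,t\res i)\leq\rho(y,t\res k).
\]
This is ordinal definable from $T$ and $\sigma$, so it is old. Let ${\leq_t}=\pi(\preceq_t)$. It is a prewellorder on $(\R^*\setminus U)\times(|t|+1)$ which belongs to $D$. Let $r_t$ be its rank function. The following hold for the relations $\preceq_t$ on $\sigma$, and so by elementarity for the relations $\leq_t$.
\begin{enumerate}
\item[(a)] If $t\subseteq t'$, then $\leq_t$ is the restriction of $\leq_{t'}$.
\item[(b)] If $(s,t)\in T$ has length $n+1$ and $x\notin U$ extends $s$, then $(x,n+1)<_t(x,n)$.
\end{enumerate}
By (a), for $t\subseteq t'$ there is an order-preserving map $k_{t,t'}$ on ordinals with $k_{t,t'}\circ r_t=r_{t'}\res\operatorname{dom}(r_t)$.

\begin{claim}\label{wf}
In $V[G]$ there are no $f\in\delta^\omega$ and ordinals $\xi_n\in\ran(r_{f\res n})$ such that $\xi_{n+1}<k_{f\res n,f\res(n+1)}(\xi_n)$ for all $n$.
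\end{claim}
\begin{proof}
Each $\preceq_t$ is invariant and belongs to $N[G\res\lambda]$. Take a name in $N$ and a condition $q$ forcing that it names $\preceq_t$. Let $\tau_t\in N$ be the name obtained from it by overwriting the generic with $q$. Then the trivial condition forces that $\tau_t$ names $\preceq_t$. We may choose the function $t\mapsto\tau_t$ in $V$.

In $N$ the name $\tau_t$ is invariant, so $\pi(\tau_t)$ is an invariant name for $\leq_t$. Therefore the system of maps $k_{t,t'}$ belongs to $V$. By the absoluteness of wellfoundedness, if the claim fails then it fails for some $f\in V$.

For such an $f$, the closure of $X$ gives $\langle\tau_{f\res n}:n<\omega\rangle\in N$. Hence $\langle\preceq_{f\res n}:n<\omega\rangle\in N[G\res\lambda]$. The union of this sequence is wellfounded, as $\rho$ maps it into the ordinals. Applying $\pi$, the union of the $\leq_{f\res n}$ is wellfounded. But choosing $y_n$ with $r_{f\res n}(y_n)=\xi_n$ gives a descending sequence in that union.
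\end{proof}

Define norms on $\R^*\setminus U$ by $\psi_t(x)=r_t(x,|t|)$. Each $\leq_t$ is in $\ran(\pi)$, which is countable in $V[G]$. So there are only countably many distinct norms $\psi_t$.

They form a semiscale. For suppose $x_i\notin U$, $x_i\to x$, and each $\psi_t(x_i)$ is eventually constant, with value $\eta_t$. Suppose $x\in U$, and let $f$ be a branch through $T_x$. Given $n$, choose $i$ so large that $x_i$ extends $x\res(n+1)$ and the norms for $f\res n$ and $f\res(n+1)$ have stabilized. By (b),
\[
\eta_{f\res(n+1)}=r_{f\res(n+1)}(x_i,n+1)<r_{f\res(n+1)}(x_i,n)=k_{f\res n,f\res(n+1)}(\eta_{f\res n}).
\]
This contradicts Claim \ref{wf}.

The semiscale is a countable sequence of elements of $D$, so it belongs to $V(\R^*)$. Thus $U$ is Suslin-co-Suslin in $V(\R^*)$. By Theorem \ref{dmt} it is Suslin-co-Suslin in $D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
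Let $A=\bigoplus_n A_n$, so that $A\in V(\R^*)$. By (E1), each $A_n$ is definable in $D$ from $T$, an ordinal and a real. The sequence of these definitions and parameters lies in some $V[G\res\alpha]$, so we may assume it lies in $V$. Then $\langle A_n:n<\omega\rangle$ is invariant. Take a closed hull $X$ containing the sequence of definitions and parameters, so that $\langle A_n:n<\omega\rangle\in\ran(\pi)$.

Let $B\subseteq\sigma$ be given by Lemma \ref{notfull}. It is invariant. By Theorem \ref{smaller}, $B$ and all the sets $A_n\cap\sigma$ belong to $D(V,\lambda)$, which satisfies $AD$ and has $\sigma$ as its reals. Since $B$ is not old, it is not Wadge reducible to $A_n\cap\sigma$ in that model. By Wadge's lemma, each $A_n\cap\sigma$ is reducible to $\sigma\setminus B$ by a continuous function coded in $\sigma$.

\begin{claim}\label{onereal}
A single real in $\sigma$ codes such reductions for all $n$.
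\end{claim}
\begin{proof}
Let $\alpha_n<\lambda$ be least such that $V[G\res\alpha_n]$ contains a code for a reduction of $A_n\cap\sigma$ to $\sigma\setminus B$. The sequence $\langle\alpha_n:n<\omega\rangle$ is invariant, so it is in $V$. As $\lambda$ has uncountable cofinality in $V$, the sequence is bounded by some $\beta<\lambda$.

Let $Y_n$ be the nonempty set of codes in $V[G\res\beta]$ for such a reduction of $A_n\cap\sigma$. By invariance, $\langle Y_n:n<\omega\rangle\in V[G\res\beta]$. Choose an element from each $Y_n$ in that model.
\end{proof}

By Claim \ref{onereal}, $A\cap\sigma\in L(B,\sigma)$. So $L(A\cap\sigma,\sigma)\models AD^+$, and Lemma \ref{up} gives $A\in D$.

Finally, if $cof^V(\Theta)<\kappa$, then $\Theta$ has countable cofinality in $V[G]$. We could then choose the $A_n$ Wadge cofinal in $D$, and their join could not belong to $D$.
\end{proof}

For Theorem \ref{refl} we apply Lemma \ref{select} a second time, now to choose the missing sets of Lemma \ref{notfull} coherently.

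\begin{proof}[Proof of Theorem \ref{refl}]
Suppose toward a contradiction that $AD_\R$ fails and $\Theta<\kappa^+$.

Let $Q(\sigma,A,B)$ say that $B$ is certified, and that no continuous function coded in $\sigma$ reduces $B$ to a section of $A$. Let $S$ be given by Lemma \ref{select}. We may assume $S\in V$. Indeed, the reflection hypothesis passes to $V[G\res\alpha]$, because each stationary subset of $\kappa$ there contains one from $V$.

By (E1), the sets ordinal definable from $T$ are Wadge cofinal in $D$. As $\Theta<\kappa^+$, there is an invariant Wadge cofinal sequence $\langle A_\xi:\xi<\kappa\rangle$ of such sets, whose sequence of definitions is in $V$. Put
\[
A=\{(x,y):x\in WO\wedge y\in A_{|x|}\}.
\]
Let $I$ be the set of limit $\lambda<\kappa$ such that $S$ computes a set from $(\R^*_\lambda,A\cap\R^*_\lambda)$, and call this set $R^\lambda$. It is invariant, and $I\in V$.

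Fix a continuous chain $\langle X_i:i<\kappa\rangle$ of elementary submodels of $V_\theta$ of size less than $\kappa$. We require that $X_0$ contains $\kappa$, $T$ and the definitions of the $A_\xi$, and that $V_i\cup X_i^\omega\subseteq X_{i+1}$. Let $C$ be the club of limit $\lambda$ with $X_\lambda\cap V_\kappa=V_\lambda$. If $\lambda\in C$ is inaccessible, then $X_\lambda$ is a closed hull. The sections of $A\cap\R^*_\lambda$ are old for this hull, so Lemma \ref{notfull} gives $\lambda\in I$.

\begin{claim}\label{cohere}
If $\lambda\in I$ is inaccessible, then for club many $\mu<\lambda$ we have $\mu\in I$ and $R^\mu=R^\lambda\cap\R^*_\mu$.
\end{claim}
\begin{proof}
For club many $\mu<\lambda$ there is a $Y\prec V_\theta$ with $Y\cap V_\lambda=V_\mu$ which contains $\lambda$, $S$ and names for $A\cap\R^*_\lambda$ and $R^\lambda$. Its uncollapse extends to an elementary $k:P[G\res\mu]\to V_\theta[G\res\lambda]$. So $k^{-1}(S)$ computes $R^\lambda\cap\R^*_\mu$ from $(\R^*_\mu,A\cap\R^*_\mu)$. By Remark \ref{abs}, so does $S$.
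\end{proof}

For $\lambda\in I$, let $t_\lambda$ be the set of pairs $(q,\dot x)\in V_\lambda$ such that $q$ forces the real $\dot x$ into $R^\lambda$. Here $q$ is a condition in, and $\dot x$ a nice name for, some $Col(\omega,<\beta)$ with $\beta<\lambda$. By invariance, if $\mu<\lambda$ are in $I$ and $R^\mu=R^\lambda\cap\R^*_\mu$, then $t_\mu=t_\lambda\cap V_\mu$. Conversely, the latter equation implies the former when $\mu$ and $\lambda$ are in $C$.

The reflection hypothesis implies that $\kappa$ is Mahlo, so $I\cap C$ is stationary. Given $a\in V_\kappa$, split the $\mu\in I\cap C$ above the rank of $a$ into two sets, according to whether $a\in t_\mu$. If both were stationary, they would reflect at a single inaccessible $\lambda$. This $\lambda$ would be in $C$, hence in $I$, contrary to Claim \ref{cohere}. So exactly one of the two is stationary. Taking a diagonal intersection, we get a set $t\subseteq V_\kappa$ and a stationary $J\subseteq I\cap C$ such that $t_\lambda=t\cap V_\lambda$ for all $\lambda\in J$.

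Let $R=\bigcup_{\lambda\in J}R^\lambda$. Then $R\cap\R^*_\lambda=R^\lambda$ for all $\lambda\in J$. We have $R\in V(\R^*)$. For $J$ remains stationary in $V[G]$, and so $R$ is the unique set of reals with the following property: whenever $\langle\sigma_i:i<\omega_1\rangle$ is a continuous chain of countable sets with union $\R^*$, the tree $S$ computes $R\cap\sigma_i$ from $(\sigma_i,A\cap\sigma_i)$ for all but nonstationarily many $i\in J$.

Now take a hull $X$ which contains a name for $R$ and the definitions of the $A_\xi$, and whose $\lambda$ is in $J$. By Lemma \ref{select}, there is $p\in\sigma^{<\omega}$ such that $Q(\sigma,A\cap\sigma,R_p\cap\sigma)$ holds. In particular $R_p\cap\sigma$ is certified. Theorem \ref{smaller} and Lemma \ref{up} give $R_p\in D$. So $R_p$ is Wadge reducible to some $A_\xi$. By elementarity, we may take $\xi<\lambda$ and the reduction coded in $\sigma$. This contradicts $Q(\sigma,A\cap\sigma,R_p\cap\sigma)$.
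\end{proof}

Theorem \ref{smaller} does not need $\kappa$ to be regular. Section 4 does, because it uses hulls whose intersection with $\kappa$ is an ordinal. The hulls used for covering at a singular $\kappa$ collapse its Woodin cardinals to ordinals that need not be Woodin in $V$, and Lemma \ref{hom} does not apply to them. So the remaining case of the analogy with Jensen's theorem is not settled here.

\begin{conjecture}
If $\kappa$ is a singular limit of Woodin cardinals and $AD_\R$ fails in $D(V,\kappa)$, then $\Theta^{D(V,\kappa)}=\kappa^+$.
\end{conjecture}

\end{document}
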